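\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Pfin}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dht}{d_{\mathrm{HT}}}
\newcommand{\dhi}{d_{\mathrm{HI}}}
\newcommand{\dr}{d_{\mathrm{R}}}
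\newcommand{\di}{d_{\mathrm{I}}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\vrm}{\mathrm{VR}^{\mathrm{m}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Optimal Stability Theorem\\ for Equivariant Vietoris--Rips Thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every group $G$, we determine the largest lower bound for the $G$-Gromov--Hausdorff distance between compact $G$-metric spaces that depends only on the filtered $G$-homotopy types of their Vietoris--Rips thickenings. This strengthens the stability theorem of Lim and M\'emoli, extends it from finite groups to all groups, and supplies its converse.
\end{abstract}

\tableofcontents

\section{Introduction.}

A \emph{$G$-metric space} is a metric space on which a group $G$ acts by isometries. For finite $G$, Lim and M\'emoli \cite{LM} bounded the $G$-Gromov--Hausdorff distance from below by comparing Vietoris--Rips thickenings. We remove the hypothesis on $G$, sharpen the bound, and show that the new bound is the best possible.

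\begin{theorem*}[Stability and its converse]
Let $G$ be any group, $X$ and $Y$ compact $G$-metric spaces, $p\in[1,\infty]$, and $k\geq0$ an integer.
\begin{enumerate}
\item[(1)] We have
\begin{align*}
2\,\dgh^G(X,Y)&\geq\dr^G\big(\bP_p(X),\bP_p(Y)\big)\\
&\geq\dht^G\big(\bP_p(X),\bP_p(Y)\big)\geq
\begin{cases}
\di^G\big(\h_k(\vrm_p(X;\bullet)),\h_k(\vrm_p(Y;\bullet))\big)\\[4pt]
\sup_{\eps\geq0}\bar c^{\,G}_p(X,Y;\eps).
\end{cases}
\end{align*}
\item[(2)] For $p=\infty$, the first inequality is optimal for every pair $X,Y$:
$$\dr^G\big(\bP_\infty(X),\bP_\infty(Y)\big)=\inf_{X',Y'}2\,\dgh^G(X',Y'),$$
where $X'$ and $Y'$ range over the compact $G$-metric spaces that have the same Vietoris--Rips type as $X$ and $Y$, respectively.
\item[(3)] We have $\dr^G\big(\bP_p(X),\bP_p(Y)\big)\leq3\,\dht^G\big(\bP_p(X),\bP_p(Y)\big)$.
\end{enumerate}
\end{theorem*}

The symbols have the following meaning.
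\begin{itemize}
\item $2\,\dgh^G(X,Y)$ is the infimum of the distortions of the $G$-invariant correspondences between $X$ and $Y$.
\item $\bP_p(X):=(\Pm(X),\diam_p)$. Here $\Pm(X)$ is the space of \emph{all} Borel probability measures on $X$ with the weak topology, and $\diam_p(\mu):=\|d_X\|_{L^p(\mu\otimes\mu)}$. The finitely supported measures form $\Pfin(X)$, and $\vrm_p(X;r):=\{\mu\in\Pfin(X):\diam_p(\mu)<r\}$.
\item $\dht^G$ and $\di^G$ are the $G$-homotopy type distance and the $G$-interleaving distance, as in \cite{LM}. We say that $X$ and $X'$ have \emph{the same Vietoris--Rips type} if $\dht^G(\bP_\infty(X),\bP_\infty(X'))=0$.
\item $\dr^G$ is the \emph{rooted homotopy type distance} of Definition~\ref{def:dr}. Roughly, it is the least uniform distance between two functions on one $G$-space that realize the two filtered homotopy types, when every component of every sublevel set is required to contain a common zero of both functions.
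\item $\bar c^{\,G}_p(X,Y;\eps)$ is the persistent index of \cite{LM}, with $\Pm$ in place of $\Pfin$. It is the infimum of those $\eta>0$ for which there is a $G$-map from $\{\diam_p<\eps\}\subseteq\Pm(Y)$, or from $Y$ if $\eps=0$, to $\{\diam_p<\eps+\eta\}\subseteq\Pm(X)$.
\end{itemize}

Part (1) is proved in Section~\ref{sec:stability}, part (2) in Section~\ref{sec:optimal}, and part (3) in Section~\ref{sec:three}. Most of the work goes into part (2). It implies that every lower bound for $2\,\dgh^G$ that can be read from the two Vietoris--Rips types is at most $\dr^G$. No continuity or triangle inequality is assumed of such a bound, and no tameness is assumed of the spaces or the actions.

For finite $G$, replacing $\Pm$ by $\Pfin$ changes neither $\dr^G$ nor $\dht^G$ (Proposition~\ref{prop:fin}), so part (1) implies the Main Theorem of \cite{LM}. The improvement can be by a factor of $2$, even for the trivial group (Example~\ref{ex:two}). For infinite $G$, the passage to $\Pm$ is necessary (Example~\ref{ex:circle}). The restriction to $p=\infty$ in part (2) is also necessary (Example~\ref{ex:finitep}). We do not determine the best bound for finite $p$, and we make no claim about the best constant in part (3).

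The homotopy type distance goes back to \cite{FLM}, and the case of the trivial group in \cite{LM} is due to Adams, M\'emoli, Moy and Wang \cite{AMMW}. The closest work on optimality is that of Blumberg and Lesnick \cite{BL}. Their homotopy interleaving distance $\dhi$ is the largest homotopy invariant distance that is stable for the \emph{uniform distance between functions}, and on Vietoris--Rips filtrations it is at most $2\,\dgh$. Halder, Sau and Sen \cite{HSS} extended these results to finite groups; see also \cite{DSS}. Our definition follows the idea from \cite{BL} of placing two filtrations on one space. For the Gromov--Hausdorff distance, however, $\dhi^G$ is not optimal: it is at most $\dr^G$ and can be strictly smaller (Remark~\ref{rem:hi}). To our knowledge, part (2) is new for the trivial group as well. The proof of part (3) adapts the rectification method of Lanari and Scoccola \cite{LS}.

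\section{Preliminaries.}

We use the following conventions.
\begin{itemize}
\item Maps are continuous, while functions need not be. Maps, homotopies and cofibrations between $G$-spaces are equivariant. Compact spaces are nonempty.
\item We write $a\wedge b:=\min(a,b)$ and $a_+:=\max(a,0)$. The symbol $o(1)$ denotes an error that tends to $0$ with $\eta$, uniformly in the points and measures involved.
\item A \emph{modulus} is a concave increasing homeomorphism of $[0,\infty)$. Composing a metric with a modulus gives a metric. Every bounded nondecreasing function $[0,\infty)\to[0,\infty)$ that tends to $0$ at $0$ is dominated by a modulus.
\end{itemize}

\subsection{Filtered $G$-spaces.}

A \emph{filtered $G$-space} is a $G$-space $A$ with an invariant real function $\alpha$, called the \emph{level}. A map $\Phi:(A,\alpha)\to(B,\beta)$ \emph{raises levels by at most $\delta$} if $\beta\circ\Phi\leq\alpha+\delta$. A homotopy does so if each of its stages does. A \emph{$(G,\delta)$-homotopy equivalence} is a pair of maps $A\rightleftarrows B$ raising levels by at most $\delta$, whose composites are joined to the identities by homotopies raising levels by at most $2\delta$. The infimum of such $\delta$ is $\dht^G$, an extended pseudometric \cite{LM}.

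We write $\bA\sim\bA'$ if $\dht^G(\bA,\bA')=0$. An \emph{equivalence} is a map that does not raise levels and belongs to a $(G,\eta)$-homotopy equivalence for every $\eta>0$. Among maps that do not raise levels, equivalences have the two-out-of-three property.

The next lemma is a filtered form of Fox's theorem on mapping cylinders.

\begin{lemma}\label{lem:fox}
Let $f:(A,\alpha)\to(B,\beta)$ belong to a $(G,\eta)$-homotopy equivalence. Give its mapping cylinder the level $\alpha$ on $A\times[0,1)$ and $\beta$ on $B$. Then the cylinder has strong deformation retractions onto $B$ and onto $A\times\{0\}$ that raise levels by $O(\eta)$, with an absolute constant.
\end{lemma}
\begin{proof}
For $B$, slide along the cylinder. For $A$, let $f'$ be the homotopy inverse and $h_t$ the homotopy from $\id_A$ to $f'f$. The formulas $(a,t)\mapsto h_t(a)$ and $b\mapsto f'(b)$ define a retraction onto $A$. The classical argument \cite[Proposition 0.19 and Corollaries 0.20, 0.21]{Hat} turns it into a strong deformation retraction. That argument uses a fixed number of compositions of the given maps and homotopies, slides along the cylinder, and applications of the homotopy extension property. The extensions take place in the collar $A\times[0,\frac12]$, by formulas that do not involve the $A$-coordinate. Thus every operation is equivariant and costs $O(\eta)$.
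\end{proof}

\subsection{Averaging and smoothing.}

Given finitely many compact $G$-metric spaces, let $K$ be the closure of the image of $G$ in the product of their isometry groups. It is a compact metrizable group, and $G$-maps between these spaces are $K$-maps. Conversely, every compact metrizable $K$-space carries an invariant metric.

Averaging over $K$ gives each compact $G$-metric space $Z$ an invariant probability measure of full support, which we fix. For a continuous $\varphi:Z\to[0,\infty)$ that is not identically zero, let $\langle\varphi\rangle\in\Pm(Z)$ have density proportional to $\varphi$ with respect to this measure. The assignment $\varphi\mapsto\langle\varphi\rangle$ is equivariant and continuous for the uniform norm.

The support of a measure does not vary continuously. The following lemma provides a substitute.

\begin{lemma}\label{lem:smooth}
Let $Z$ be a compact $G$-metric space and $\eta>0$. There are a map $\mu\mapsto\mu'$ of $\Pm(Z)$ and closed sets $S_t(\mu)$, equivariant in $\mu$ and decreasing in $t\in(0,1]$, with the following properties.
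\begin{enumerate}
\item[(1)] $S_t(\mu)$ contains $\supp\mu'$ and lies in the $\eta$-neighborhood of $\supp\mu$.
\item[(2)] Let $F$ be a bounded function of nonempty closed sets that is increasing or decreasing under inclusion, and let $I\subseteq(0,1]$ be an interval. Then $\int_IF(S_t(\mu))\,dt$ is continuous in $\mu$, uniformly over all $F$ with a given bound.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_\mu$ be the function $z\mapsto\int(\eta-d(z,z'))_+\,d\mu(z')$, rescaled to have maximum $2$. It depends continuously on $\mu$ in the uniform norm. Put $S_t(\mu):=\{u_\mu\geq t\}$ for $0<t\leq2$, and $\mu':=\langle(u_\mu-1)_+\rangle$. Then (1) holds. If $\|u_\mu-u_\nu\|\leq a\leq1$, then $S_{t+a}(\mu)\subseteq S_t(\nu)$ and $S_{t+a}(\nu)\subseteq S_t(\mu)$. Hence the two integrals in (2) differ by at most $2a\sup|F|$.
\end{proof}

\subsection{Kernels.}

It is convenient to allow metrics in which a point may appear at a positive scale.

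\begin{definition}[Kernels]
A \emph{kernel} on a compact $G$-metric space $Z$ is a continuous, invariant, symmetric function $m:Z\times Z\to[0,\infty)$ that satisfies the triangle inequality and $m(z,z)\leq m(z,z')$. Its \emph{level} is $\lambda(z):=m(z,z)$. The kernel is \emph{flat} if, for every $r>0$,
$$m(z,z')\leq\max\{\lambda(z),\lambda(z'),r\}$$
on some neighborhood of the diagonal. We put $\diam_mS:=\max_{S\times S}m$ and $\diam_m\mu:=\diam_m(\supp\mu)$, and we write $\bP(Z,m):=(\Pm(Z),\diam_m)$.
\end{definition}

By uniform continuity, passing from a set to its closed $\eta$-neighborhood raises $\diam_m$ by $o(1)$. In particular, so does the straight-line homotopy from $\mu$ to $\mu'$.

A map $\phi:(Z,m)\to(Z',m')$ is \emph{short} if $\phi^*m'\leq m$, where $\phi^*m'$ is the pullback. A short map is an \emph{equivalence} if the pushforward $\bP(Z,m)\to\bP(Z',m')$ is one. It is an \emph{equivalence below $\ell$} if it is an equivalence for $m\wedge\ell$ and $m'\wedge\ell$. Every short map is an equivalence below $0$, since the spaces $\Pm(Z)$ are $G$-contractible. If $\theta$ is continuous, nondecreasing and subadditive, then $\theta(m)\wedge\theta(\ell)=\theta(m\wedge\ell)$. Therefore
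\begin{equation}\label{eq:shift}
\text{an equivalence below $\ell$ for $m,m'$ is one below $\theta(\ell)$ for $\theta(m),\theta(m')$.}
\end{equation}

\begin{lemma}\label{lem:onto}
Let $e:T\to Z$ be a map of compact $G$-metric spaces, $m$ a kernel on $Z$ with level $\lambda$, and $\Lambda:T\to[0,\infty)$ continuous and invariant. Suppose that every $z\in Z$ has a preimage $\xi$ with $\Lambda(\xi)\leq\lambda(z)$. Then $e$ is an equivalence for the kernel $\max\{\Lambda(\xi),\Lambda(\xi'),m(e\xi,e\xi')\}$ on $T$. In particular, a surjection is an equivalence for the pullback kernel.
\end{lemma}
\begin{proof}
Put
$$\Psi(\mu):=\int_Z\big\langle(\eta-d(z,e(\cdot)))_+\,(\lambda(z)+\eta-\Lambda(\cdot))_+\big\rangle\,d\mu(z).$$
On the support of $\Psi(\mu)$ we have $\Lambda\leq\diam_m\mu+\eta$, and $e$ sends this support into the closed $\eta$-neighborhood of $\supp\mu$. Hence $\Psi$ raises levels by $o(1)$, and so do the straight-line homotopies from the two composites to the identities.
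\end{proof}

\subsection{Kat\v{e}tov functions.}

For a compact $G$-metric space $X$, let $C(X)$ be the set of $1$-Lipschitz functions $f:X\to[0,\diam X]$ with $f(x)+f(x')\geq d_X(x,x')$ for all $x,x'$. With the uniform norm, it is a compact convex $G$-metric space. We identify $x\in X$ with $d_X(x,\cdot)\in C(X)$. Then $\|f-x\|=f(x)$, so
$$b(f):=2\min f$$
is twice the distance from $f$ to $X$. The function $b$ does not increase along the segment from $f$ to a nearest point of $X$. It is at most $d_X(x,x')$ on the segment from $x$ to $x'$.

Let $\omega$ be a modulus such that $\omega(s)-2s$ is nondecreasing. Define $\lambda^\omega$ on $C(X)$ by the equation $\lambda^\omega-\omega^{-1}(\lambda^\omega)=b$, and consider the flat kernel
$$m^\omega(f,f'):=\max\big\{\lambda^\omega(f),\lambda^\omega(f'),\omega(\|f-f'\|)\big\}.$$
The first relation below is an equivariant variant of the description of Vietoris--Rips filtrations by neighborhoods in \cite{LMO}. The second lets us represent the same type using only sets of very small norm diameter.

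\begin{lemma}\label{lem:katetov}
We have $\bP_\infty(X)\sim(C(X),b)\sim\bP(C(X),m^\omega)$.
\end{lemma}
\begin{proof}
Let $(Z,m,s)$ be either $(X,d_X,\id)$ or $(C(X),m^\omega,\omega^{-1})$, and let $\lambda$ be the level of $m$. In both cases
$$Z_r:=\{f\in Z:\lambda(f)\leq r\}=\{f\in C(X):b(f)\leq r-s(r)\}.$$
A set $S$ has $\diam_mS\leq r$ exactly when it lies in $Z_r$ and has norm diameter at most $s(r)$. Moreover, for $g\in C(X)$,
\begin{equation}\label{eq:nbhd}
b(g)\leq r\iff\|g-f\|\leq\tfrac12s(r)\text{ for some }f\in Z_r.
\end{equation}
The backward implication holds because $b$ is $2$-Lipschitz. For the forward one, with $r>0$, move from $g$ a fraction $s(r)/r$ of the way to a nearest point of $X$.

Using Lemma~\ref{lem:smooth}, define
\begin{align*}
\Phi(\mu)&:=\diam X\wedge\int_0^1\Big(\inf_{f\in S_t(\mu)}f+\tfrac12s\big(\diam_mS_t(\mu)\big)\Big)dt,\\
\Psi(g)&:=\big\langle(\tfrac12s(b(g))+\eta-\|g-\cdot\|)_+\,(b(g)+\eta-\lambda(\cdot))_+\big\rangle.
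\end{align*}
The map $\Psi:C(X)\to\Pm(Z)$ is well defined by \eqref{eq:nbhd}, and it raises levels by $o(1)$.

The integrand in $\Phi$ is $1$-Lipschitz, its values at $x$ and $x'$ add up to at least $d_X(x,x')$, and it is within $\frac12s(\diam_mS_t(\mu))$ of each element of $S_t(\mu)$. Thus $\Phi$ is a map to $C(X)$. With $r:=\diam_m\mu$, the set $\supp\mu'$ lies in $Z_{r+o(1)}$ and in the ball of radius $\frac12s(r)+o(1)$ about $\Phi(\mu)$. By \eqref{eq:nbhd}, $\Phi$ raises levels by $o(1)$. The support of $\Psi\Phi(\mu)$ satisfies the same two conditions. So the broken line $\mu\to\mu'\to\Psi\Phi(\mu)$ raises levels by $o(1)$.

Finally, let $g\in C(X)$ and $r:=b(g)$. Any $f\in\supp(\Psi(g)')$ lies in $Z_{r+o(1)}$ and is within $\frac12s(r)+o(1)$ of both $g$ and $\Phi\Psi(g)$. By \eqref{eq:nbhd}, we have $b\leq r+o(1)$ on the segment between these two functions.
\end{proof}

\section{The rooted homotopy type distance.}\label{sec:dr}

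Every point of a metric space is present at scale $0$. Thus a correspondence gives points that are present at scale $0$ in two filtrations at once. The following definition records this fact.

\begin{definition}[The rooted homotopy type distance]\label{def:dr}
Let $\bA_1,\bA_2$ be filtered $G$-spaces and $\eta>0$. An \emph{$\eta$-model} for them is a compact $G$-metric space $W$ with bounded functions $\beta_1,\beta_2:W\to[0,\infty)$, constant on orbit closures, such that:
\begin{enumerate}
\item[(M1)] $\dht^G((W,\beta_i),\bA_i)<\eta$ for $i=1,2$.
\item[(M2)] There is a finite set of points, called \emph{roots}, at which $\beta_1,\beta_2<\eta$. For each $i$, every $w\in W$ is joined to a root by a path on which $\beta_i<\beta_i(w)+\eta$.
\end{enumerate}
The \emph{gap} of the model is $\sup|\beta_1-\beta_2|$. We define
$$\dr^G(\bA_1,\bA_2):=\sup_{\eta>0}\,\inf\{\text{gaps of $\eta$-models for }\bA_1,\bA_2\}.$$
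\end{definition}

This number is unchanged when $\bA_i$ is replaced by any $\bA_i'\sim\bA_i$. The identity of $W$ shows that $\dht^G((W,\beta_1),(W,\beta_2))$ is at most the gap. Hence
\begin{equation}\label{eq:drdht}
\dr^G\geq\dht^G.
\end{equation}
The next statement is not needed for the Main Theorem. Its proof is in Appendix~\ref{app}.

\begin{proposition}\label{prop:triangle}
$\dr^G$ is symmetric and satisfies the triangle inequality.
\end{proposition}

Consider an $\eta$-model for $(C(X_1),b_1)$ and $(C(X_2),b_2)$. Choose $(G,\eta)$-homotopy equivalences
$$\pi_i:(W,\beta_i)\to(C(X_i),b_i),\qquad\sigma_i:(C(X_i),b_i)\to(W,\beta_i).$$
Call $x_1\in X_1$ and $x_2\in X_2$ \emph{linked} if some point $w$ in the orbit of a root is joined to $\sigma_i(x_i)$ in $\{\beta_i\leq3\eta\}$, for both $i=1$ and $i=2$.

\begin{lemma}\label{lem:linked}
The linked pairs form a $G$-invariant correspondence.
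\end{lemma}
\begin{proof}
Invariance is clear. By (M2), each $\sigma_i(x_i)$ is joined to a root in $\{\beta_i\leq2\eta\}$. Conversely, each root $w$ is joined to some $\sigma_i(x_i)$ in $\{\beta_i\leq3\eta\}$. To see this, follow the homotopy from $w$ to $\sigma_i\pi_i(w)$, and then the image of the segment from $\pi_i(w)$ to a nearest point $x_i$ of $X_i$.
\end{proof}

\section{Stability for arbitrary groups.}\label{sec:stability}

\subsection{From correspondences to models.}

As in \cite{M,BL}, we pull both filtrations back to a correspondence. In place of functions between the two spaces, we use measure-valued maps obtained by averaging. This matters already for finite groups, since there is no equivariant function from a fixed point to a nontrivial orbit.

\begin{theorem}\label{thm:stability}
For every group $G$, all compact $G$-metric spaces $X_1,X_2$, and $p\in[1,\infty]$,
$$2\,\dgh^G(X_1,X_2)\geq\dr^G\big(\bP_p(X_1),\bP_p(X_2)\big).$$
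\end{theorem}
\begin{proof}
Let $R_0$ be an invariant correspondence. Let $R$ be its closed $\eta$-neighborhood for the maximum metric on $X_1\times X_2$, so that $\dis R\leq\dis R_0+4\eta$. Write $d_i$ for the pullback of $d_{X_i}$ to $R$. Give $W:=\Pm(R)$ the $1$-Wasserstein metric, and put $\beta_i(\nu):=\|d_i\|_{L^p(\nu\otimes\nu)}$. This is the $p$-diameter of the $i$th marginal of $\nu$. Minkowski's inequality gives $|\beta_1-\beta_2|\leq\dis R$.

For $x\in X_1$, put
$$q_x:=\big\langle(\eta-d((x,\cdot),R_0))_+\big\rangle\in\Pm(X_2).$$
Then $\mu\mapsto\int\delta_x\otimes q_x\,d\mu(x)$ is a continuous equivariant section of the marginal map $W\to\Pm(X_1)$. The straight-line homotopy onto its image preserves the first marginal, and hence $\beta_1$. So $(W,\beta_1)\sim\bP_p(X_1)$. The same argument applies to $\beta_2$, which proves (M1).

As roots, take the Dirac masses at a finite $\eta/2$-net of $R$. Let $\nu\in W$. If $p<\infty$, choose $z\in R$ with $\int d_i(z,\cdot)^p\,d\nu\leq\beta_i(\nu)^p$. Then
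$$\beta_i\big((1-t)\nu+t\delta_z\big)^p\leq\big((1-t)^2+2t(1-t)\big)\beta_i(\nu)^p\leq\beta_i(\nu)^p.$$
If $p=\infty$, the segment to $\delta_z$ does not raise $\beta_i$ for any $z\in\supp\nu$. The segment from $\delta_z$ to a nearest root has $\beta_i\leq\eta/2$. This proves (M2). Now let $\eta\to0$ and take the infimum over $R_0$.
\end{proof}

\begin{example}\label{ex:two}
If $X_1$ and $X_2$ are ultrametric and $p=\infty$, then Theorem~\ref{thm:stability} is an equality; compare \cite{CM}. Indeed, two points $x,x'\in X_i$ are then joined in $\{b_i\leq r\}$ exactly when $d_{X_i}(x,x')\leq r$. Transporting such paths through an $\eta$-model of gap $\delta$ shows that the correspondence of Lemma~\ref{lem:linked} has distortion at most $\delta+O(\eta)$.

In particular, let $X_1$ be a point and let $X_2$ consist of two points at distance $1$, with trivial actions. Then $\dr^G=1$, whereas $\dht^G\leq\frac12$. To see the latter, take $W=[0,1]$. Let $\beta_1$ be $0$ at $0$ and $\frac12$ elsewhere, and let $\beta_2$ be $0$ at both ends and $1$ elsewhere. These functions differ by at most $\frac12$ and satisfy (M1), but not (M2).
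\end{example}

\subsection{Finitely supported measures.}

\begin{proposition}\label{prop:fin}
Let $X,Y$ be compact $G$-metric spaces and $p\in[1,\infty]$.
\begin{enumerate}
\item[(1)] If $G$ is finite, the inclusion $(\Pfin(X),\diam_p)\to\bP_p(X)$ is an equivalence.
\item[(2)] For every $G$, the module $\h_k(\vrm_p(X;\bullet))$ is at $\di^G$-distance $0$ from the degree $k$ sublevel homology of $\bP_p(X)$.
\item[(3)] If $G$ is a compact Lie group acting continuously with finite stabilizers on $X$ and $Y$, then $2\,\dgh^G(X,Y)\geq\dht^G\big((\Pfin(X),\diam_p),(\Pfin(Y),\diam_p)\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We argue as in \cite{AMMW,LM}. Let $U$ be a finite invariant set whose open $\eta$-balls cover $X$. Send $\mu$ to $\int\langle(\eta-d_X(x,\cdot))_+\rangle\,d\mu(x)\in\Pm(U)$. Each measure on the segment from $\mu$ to its image has a coupling with $\mu$ that moves points by at most $\eta$. So the segment raises $\diam_p$ by at most $2\eta$. It also preserves $\Pfin(X)$.

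(2) The inclusion induces an equivariant morphism $\iota$ of persistence modules. By (1) for the trivial group, there is a morphism $j$ such that $j\iota$ and $\iota j$ are structure maps $v$ of arbitrarily small shift. For $g\in G$ we have $vgj=j\iota gj=jg\iota j=vjg$. Thus $vj$ is equivariant, and together with $\iota$ it gives an arbitrarily small $G$-interleaving.

(3) It suffices to make $q_x$ finitely supported in the proof of Theorem~\ref{thm:stability}, and to use $\Pfin(R)$. Let $(x_0,y_0)\in R_0$, and let $q$ be the uniform measure on the finite set $G_{x_0}y_0$. By the slice theorem \cite[Chapter II]{Bre}, there is a slice $S$ at $x_0$ inside the $\eta$-ball about $x_0$. The formula $gs\mapsto g_\sharp q$ defines a suitable map on the open set $GS$. Combine finitely many of these maps by an invariant partition of unity.
\end{proof}

Item (3) covers the circle actions on odd spheres that are noted in \cite[Section 7.1]{LM} to be outside the scope of the theorem there. Some hypothesis on stabilizers is needed.

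\begin{example}\label{ex:circle}
Let $G=\mathbb S^1$ act by rotation on a circle $X$, and let $Y$ be a point. Since $\Pfin(X)$ has no fixed point, there is no map $\Pfin(Y)\to\Pfin(X)$. Hence the homotopy type distance and the persistent index defined with $\Pfin$ are infinite, while $2\,\dgh^G(X,Y)=\diam X$.
\end{example}

\begin{proof}[\textbf{Proof of part (1) of the Main Theorem}]
The first two inequalities are Theorem~\ref{thm:stability} and \eqref{eq:drdht}. The others follow as in \cite{LM}. A $(G,\delta)$-homotopy equivalence induces an equivariant $\delta$-interleaving of sublevel homology, and Proposition~\ref{prop:fin}(2) applies. It also restricts to maps $\{\diam_p<\eps\}\to\{\diam_p<\eps+\delta\}$ for all $\eps>0$. For the index at $0$, precompose these with $y\mapsto\delta_y$ and let $\eps\to0$.
\end{proof}

\section{From models to metric spaces.}\label{sec:optimal}

The following theorem, together with Theorem~\ref{thm:stability} applied to $X'$ and $Y'$, gives part (2) of the Main Theorem.

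\begin{theorem}[Realization]\label{thm:real}
Let $X_1,X_2$ be compact $G$-metric spaces, and let $\delta'>\dr^G(\bP_\infty(X_1),\bP_\infty(X_2))$. There are compact $G$-metric spaces $X_1',X_2'$ such that
$$\bP_\infty(X_i')\sim\bP_\infty(X_i)\quad(i=1,2)\qquad\text{and}\qquad2\,\dgh^G(X_1',X_2')\leq\delta'.$$
\end{theorem}

\begin{corollary}\label{cor:best}
Suppose that $F(X,Y)$ depends only on the Vietoris--Rips types of the compact $G$-metric spaces $X$ and $Y$, and that $F\leq2\,\dgh^G$. Then $F(X,Y)\leq\dr^G(\bP_\infty(X),\bP_\infty(Y))$.
\end{corollary}

\begin{remark}\label{rem:hi}
For finite $G$, the corollary applies to the distance $\dhi^G$ between Vietoris--Rips filtrations. It is at most $2\,\dgh^G$ by \cite{HSS}. It vanishes on spaces of the same type, because it is bounded by a constant multiple of the homotopy commutative interleaving distance \cite{LS}. Thus $\dhi^G\leq\dr^G$. In Example~\ref{ex:two} we have $\dhi^G\leq\frac12$ and $\dr^G=1$.
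\end{remark}

\begin{example}\label{ex:finitep}
Theorem~\ref{thm:real} fails for every $p<\infty$. Let $s(Z)$ be the infimum of those $r$ for which any two points of $Z$ are joined by a chain with steps at most $r$. Then $2\,\dgh^G(Z,Z')\geq|s(Z)-s(Z')|$. Also, $2^{-1/p}s(Z)$ is the infimal level at which all Dirac masses are joined in $\bP_p(Z)$. Indeed, if $Z$ splits into two parts at distance $r>0$, then a path between the parts meets a measure giving mass $\frac12$ to each. So $s(Z)$ depends only on the $\sim$-class of $\bP_p(Z)$.

For the one-point and two-point spaces of Example~\ref{ex:two}, all replacements therefore satisfy $2\,\dgh^G\geq1$. However, the model $(\Pm(X_2),0,\diam_p)$ shows that $\dr^G\leq2^{-1/p}$.
\end{example}

To prove Theorem~\ref{thm:real}, we construct two nearby kernels on one space, with short maps to spaces of the two desired types. Attaching a mapping cylinder makes either map an equivalence. This may spoil the other map, but only at higher scales. After finitely many alternations, the defect lies above the diameters and disappears. Finally, the roots allow us to turn the kernels into metrics. We begin with this last step.

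\subsection{Turning kernels into metrics.}

The deformation in the next proof is a crushing in the sense of Hausmann \cite{Hau}, applied only to sets that are small in an auxiliary metric.

\begin{lemma}\label{lem:root}
Let $m_1,m_2$ be flat kernels on $Z$ with levels $\lambda_1,\lambda_2$ and $|m_1-m_2|\leq\delta'$. Let $\Gamma$ be an equicontinuous family of paths that start in $\{\lambda_1=\lambda_2=0\}$. Suppose that, for each $i$ and $z$, some path in $\Gamma$ ends at $z$ and stays in $\{\lambda_i\leq\lambda_i(z)\}$. Then there are compact $G$-metric spaces $X_i'$ with $\bP_\infty(X_i')\sim\bP(Z,m_i)$ and $2\,\dgh^G(X_1',X_2')\leq\delta'$.
\end{lemma}
\begin{proof}
By the Arzel\`a--Ascoli theorem, we may enlarge $\Gamma$ to be compact and invariant. On $T:=\Gamma\times[0,1]$, put
\begin{gather*}
e(\gamma,t):=\gamma(t),\qquad\Lambda_i(\gamma,t):=\max_{[0,t]}\lambda_i\circ\gamma,\\
\hat m_i(\xi,\xi'):=\max\{\Lambda_i(\xi),\Lambda_i(\xi'),m_i(e\xi,e\xi')\}.
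\end{gather*}
These kernels are flat and differ by at most $\delta'$. By Lemma~\ref{lem:onto}, $\bP(T,\hat m_i)\sim\bP(Z,m_i)$.

Compose the maximum metric on $T$ with a modulus to obtain a metric $d_T$. By uniform continuity and flatness, we can choose the modulus so that
\begin{gather}
|\hat m_i(\xi,\zeta)-\hat m_i(\xi',\zeta)|\leq d_T(\xi,\xi'),\label{eq:lip}\\
\hat m_i(\xi,\xi')\leq\max\{\Lambda_i(\xi),\Lambda_i(\xi'),\tfrac13d_T(\xi,\xi')\}.\label{eq:flat}
\end{gather}
By \eqref{eq:lip}, $d_i:=d_T\wedge\hat m_i$ is a continuous invariant pseudometric. Let $X_i'$ be its metric quotient. The image of $T$ in $X_1'\times X_2'$ is an invariant correspondence of distortion at most $\delta'$. By Lemma~\ref{lem:onto}, it remains to show that the identity $(T,\hat m_i)\to(T,d_i)$ is an equivalence. We drop the index $i$.

The maps $\tau_u(\gamma,t):=(\gamma,(1-u)t)$ increase neither $d_T$ nor $\Lambda$, and $\Lambda\circ\tau_1=0$. A set $S$ with $\diam_dS\leq r$ has two properties.
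\begin{enumerate}
\item[(i)] If $\diam_{d_T}S>2r$, then $\diam_{\hat m}S\leq r$. Indeed, a point of $S$ with $\Lambda>r$ would be within $d_T$-distance $r$ of all of $S$. So $\Lambda\leq r$ on $S$, and \eqref{eq:flat} applies to the pairs with $d_T\leq r$.
\item[(ii)] If $\diam_{d_T}S\leq3r$, then $\diam_{\hat m}\tau_uS\leq\max\{r,\max_{\tau_uS}\Lambda\}$ by \eqref{eq:flat}. Moreover, $\diam_d\tau_uS\leq r$. Indeed, $\tau_u$ preserves the condition $d_T\leq r$ for a pair in $S$, and by \eqref{eq:flat} it also preserves the condition $\hat m\leq r$.
\end{enumerate}
Using Lemma~\ref{lem:smooth}, define continuous functions of $\mu\in\Pm(T)$ by
$$r:=\eta+2\int_0^{1/2}\diam_dS_t(\mu)\,dt,\qquad q:=2\int_{1/2}^1\diam_{d_T}S_t(\mu)\,dt.$$
They satisfy
$$\diam_dS_{1/2}(\mu)\leq r\leq\diam_d\mu+o(1),\qquad\diam_{d_T}\mu'\leq q\leq\diam_{d_T}S_{1/2}(\mu).$$
Put $u(\mu):=1\wedge(3-q/r)_+$ and $\Theta(\mu):=(\tau_{u(\mu)})_\sharp\mu'$. If $u(\mu)<1$, then (i) applies to $S_{1/2}(\mu)$. If $u(\mu)>0$, then (ii) applies to $\supp\mu'$. In every case we obtain $\diam_{\hat m}\Theta(\mu)\leq r$.

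Join $\mu$ to $\mu'$ by a segment, and then follow $(\tau_u)_\sharp\mu'$ for $0\leq u\leq u(\mu)$. By (ii), this homotopy raises both $\diam_d$ and $\diam_{\hat m}$ by $o(1)$. Hence $\Theta$ is the required homotopy inverse.
\end{proof}

\subsection{Mapping cylinders of kernels.}

Fix $L\geq D>0$. Let $\phi:Z\to Z'$ be a surjective map. Let $m_-,m_0$ be kernels on $Z$ and let $m_+$ be a kernel on $Z'$, which we also regard as a kernel on $Z$ by pullback. Suppose that $m_\pm\leq m_0\leq D$. We realize the mapping cylinder $M_\phi$ as the quotient of $Z\times[-5,5]$ in which $Z\times\{5\}$ is identified with $Z'$. We identify $Z$ with $Z\times\{-5\}$.

For a kernel $m$ with level $\lambda$ and a function $h\geq0$ of $t$, put $a:=Lh(t)$, $a':=Lh(t')$, and
$$[m]_h\big((z,t),(z',t')\big):=\max\{m(z,z')\wedge a\wedge a',\ \lambda(z)\wedge a,\ \lambda(z')\wedge a'\}.$$
If $m\leq D$ and $h(t),h(t')\geq D/L$, this equals $m(z,z')$. Define
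\begin{equation}\label{eq:cyl}
\Cyl(m_-,m_0,m_+):=\max\big\{D\wedge L|t-t'|,\ [m_-]_{5-t},\ [m_0]_{5-|t|},\ [m_+]_{5+t}\big\}.
\end{equation}
This function descends to $M_\phi$ and restricts to $m_-$ and $m_+$ on the two ends. It satisfies
\begin{equation}\label{eq:middle}
\Cyl(m_-,m_0,m_+)\leq\max\{D\wedge L|t-t'|,\ m_0\},\quad\text{with equality if }|t|,|t'|\leq4.
\end{equation}
Its level at $(z,t)$ is $\max\{\lambda_\pm(z),\lambda_0(z)\wedge L(5-|t|)\}$, where $\pm$ is the sign of $t$.

\begin{lemma}\label{lem:cyl}
Formula \eqref{eq:cyl} defines a kernel on $M_\phi$, which is flat if $m_-,m_0,m_+$ are flat. Moreover:
\begin{enumerate}
\item[(1)] If $m_-=m_0$, then the projection $M_\phi\to(Z',m_+)$ is an equivalence.
\item[(2)] If $\phi:(Z,m_0)\to(Z',m_+)$ is an equivalence below $\ell\in(0,D]$, then so is the inclusion $(Z,m_-)\to M_\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the triangle inequality, we may replace $a$ by $a\wedge D$. It then suffices to treat $k:=\max\{|a-a'|,m\wedge a\wedge a'\}$. Consider three points. If $k_{12}\geq m_{12}$ and $k_{23}\geq m_{23}$, use the triangle inequality for $m$. Otherwise, say, $k_{12}\geq a_1\wedge a_2$. Adding $k_{23}\geq|a_2-a_3|$ then gives at least $a_1\wedge a_3$. Flatness follows term by term, since $[m_-]_{5-t}$ and $[m_0]_{5-|t|}$ tend uniformly to $0$ as $t,t'\to5$.

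By Lemma~\ref{lem:onto}, we may prove (1) and (2) on $Z\times[-5,5]$, with $Z'=Z$. Let $c(t)$ be the point of $[-5,5]$ nearest to $2t$. Given a measure $\mu$ with mean height $\bar t$, move all heights linearly to $c(\bar t)$. We claim that this homotopy does not raise levels. This is clear if $\mu$ has level $D$. Otherwise all heights are within $1$ of $\bar t$. If $|\bar t|\leq3$, the claim follows from \eqref{eq:middle}. If $|\bar t|\geq3$, all points move toward the same nearby end, and no term of \eqref{eq:cyl} increases.

The homotopy ends in the subspace $\Pm(Z)\times[-5,5]$ of measures supported at one height. It preserves this subspace and fixes its two ends. The level of $(\nu,t)$ in the subspace is
$$\max\{\diam_{m_\pm}\nu,\ \diam_{m_0}\nu\wedge L(5-|t|)\}.$$
Replacing this level by $\diam_{m_0}\nu$ for $|t|<5$ gives a $(G,0)$-homotopy equivalent space, through the identity and $(\nu,t)\mapsto(\nu,c(t))$. We have thus reduced to the double mapping cylinder of
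$$\bP(Z,m_-)\longleftarrow\bP(Z,m_0)\longrightarrow\bP(Z,m_+).$$

If $m_-=m_0$, the double cylinder slides onto its right end. Also, \eqref{eq:cyl} is at least $m_+$, so the projection is short. This proves (1).

For (2), truncating at $\ell$ amounts to replacing $D$ by $\ell$, so we may assume $\ell=D$. By Lemma~\ref{lem:fox}, the right half strongly deformation retracts onto the middle slice at arbitrarily small cost. The left half then slides onto the left end.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}.}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:real}}]
Write $C_i:=C(X_i)$, with level $b_i$. Throughout, $\{i,j\}=\{1,2\}$. Choose $\delta$ strictly between $\dr^G(\bP_\infty(X_1),\bP_\infty(X_2))$ and $\delta'$. Then choose $D$ larger than all values of $b_1$ and $b_2$, an integer $N$ with $(N-1)\delta\geq D$, and $\eps>0$ with $\delta+(2N+3)\eps\leq\delta'$. Put
$$\theta_n(r):=D\wedge\big(\max(r,\eps)+\delta+2(n+1)\eps\big).$$
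The function $\theta_n$ is nondecreasing, subadditive, and constant on $[0,\eps]$. Hence it takes flat kernels to flat kernels.

By Lemma~\ref{lem:katetov}, for each $\eta>0$ there is an $\eta$-model $(W,\beta_1,\beta_2)$ of gap at most $\delta$ for the spaces $(C_i,b_i)$. After truncating, we may assume $\beta_i\leq D$. Let $\pi_i,\sigma_i$ be as in Section~\ref{sec:dr}. The constants in the terms $O(\eta)$ below depend only on $N$. We fix $\eta$ so small that all these terms are at most $\eps$.

\medskip\noindent\textbf{Step 1. The spaces and the maps.}
We construct compact $G$-spaces $Z_0\subseteq\dots\subseteq Z_N$. Each carries an invariant metric $\rho$, a map $\psi$ to $W$, surjective maps $\phi_i$ to $C_i$, and homotopies
$$P_i:\psi\simeq\sigma_i\phi_i,\qquad Q_i:\phi_i\simeq\pi_i\psi.$$
It is enough to specify one of $P_i$ and $Q_i$. The other is then defined by
\begin{equation}\label{eq:convert}
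\phi_i\simeq\pi_i\sigma_i\phi_i\simeq\pi_i\psi\qquad\text{or}\qquad\psi\simeq\sigma_i\pi_i\psi\simeq\sigma_i\phi_i.
\end{equation}

By Lemma~\ref{lem:linked}, there are finitely many pairs $(x_1^l,x_2^l)$, linked through points $w^l$, such that the closed $\eta$-balls $B_i^l$ about the points $x_i^l$ cover $X_i$. Let $K$ be the compact group associated with $W,X_1,X_2$. Put
$$A:=K\times\bigsqcup_lB_1^l\times B_2^l,\qquad Z_0:=A\sqcup C_1\sqcup C_2,$$
where $G$ acts on the first factor of $A$. We define the data on $Z_0$ as follows.
\begin{itemize}
\item On the $l$th piece of $A$, put $\psi(k,y_1,y_2):=kw^l$ and $\phi_i(k,y_1,y_2):=ky_i$. The homotopy $P_i$ follows the $k$-translate of the linking path, and then the image under $\sigma_i$ of the segment from $kx_i^l$ to $ky_i$.
\item On $C_i$, put $\psi:=\sigma_i$, $\phi_i:=\id$ and $\phi_j:=\pi_j\sigma_i$. Here $P_i$ is constant, and $P_j$ comes from $\id\simeq\sigma_j\pi_j$.
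\item The metric $\rho$ is the norm distance on $C_1$ and $C_2$. On $A$ it is an invariant metric for which $\phi_1,\phi_2$ are $1$-Lipschitz. The three pieces are at a large constant distance from one another.
\end{itemize}

Suppose that $Z=Z_n$ has been constructed. Let $i\equiv n+1\pmod2$; we call $i$ the \emph{active} index. Let $Z_{n+1}:=M_{\phi_i}$, and mark its data by a superscript $+$. Put $\phi_i^+(z,t):=\phi_i(z)$ and
$$\psi^+(z,t):=\begin{cases}\psi(z)&t\leq0,\\P_i(z,t)&0\leq t\leq1,\\\sigma_i\phi_i(z)&t\geq1,\end{cases}\qquad
\phi_j^+(z,t):=\begin{cases}\phi_j(z)&t\leq-1,\\Q_j(z,t+1)&-1\leq t\leq0,\\\pi_j\psi^+(z,t)&t\geq0.\end{cases}$$
These maps extend the old ones. At $(z,t)$, the homotopies $P_i^+$ and $Q_j^+$ run through the remaining parts of $P_i(z,\cdot)$ and $Q_j(z,\cdot)$. They are constant for $t\geq1$ and $t\geq0$, respectively. Finally, put
\begin{equation}\label{eq:rho}
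\begin{split}
\rho^+:=\max\big\{|t-t'|,\ &\rho(z,z')\wedge(5-t)\wedge(5-t'),\\
&\|\phi_i(z)-\phi_i(z')\|\wedge(5+t)\wedge(5+t')\big\}.
\end{split}
\end{equation}
This is a continuous metric on $M_{\phi_i}$, by the computation in Lemma~\ref{lem:cyl}.

\medskip\noindent\textbf{Step 2. A modulus for which the maps are almost nonexpanding.}
We choose $\omega$ so that each of the finitely many maps $\phi=\phi_i:Z_n\to C_i$ satisfies
\begin{equation}\label{eq:slow}
D\wedge\omega(\|\phi(z)-\phi(z')\|)\leq\omega(\rho(z,z'))+\eps.
\end{equation}
Write $u:=\rho(z,z')$ and $v:=\|\phi(z)-\phi(z')\|$. Take an integer $M\geq3D/\eps$. By uniform continuity, there are $\eps/6=s_0>s_1>\dots>s_M>0$ such that $u\leq s_{l+1}$ implies $v\leq s_l/M$, for all these maps. Put
$$\omega(s):=2s+\frac\eps3\sum_{l=0}^M\Big(1\wedge\frac s{s_l}\Big).$$
If $u\geq s_1$, then $\omega(u)\geq D$ and \eqref{eq:slow} holds. Otherwise $2v\leq\eps/3$, and $1\wedge(v/s_l)\leq(1\wedge(u/s_{l+1}))+1/M$ for $l<M$. Summing over $l$ gives \eqref{eq:slow}.

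Let $\kappa_i:=D\wedge m^\omega$ on $C_i$, and let $\nu_i$ be its level. Lemma~\ref{lem:katetov} and the inequality $\omega^{-1}(D)\leq\eps$ give
\begin{equation}\label{eq:kappa}
\bP(C_i,\kappa_i)\sim\bP_\infty(X_i),\qquad b_i\leq\nu_i\leq b_i+\eps.
\end{equation}
Choose $L\geq D$ with $\omega(D/L)\leq\eps$.

\medskip\noindent\textbf{Step 3. The kernels.}
On $Z_0$, let $m_i$ be $\kappa_i$ on $C_i$, $\theta_0(\kappa_j)$ on $C_j$, $D\wedge\omega(\rho)$ on $A$, and $D$ between these three pieces. When passing from $Z_n$ to $Z_{n+1}$ with active index $i$, put
$$m_i^+:=\Cyl(m_i,m_i,\kappa_i),\qquad m_j^+:=\Cyl\big(m_j,\theta_{n+1}(m_i),\theta_{n+1}(\kappa_i)\big).$$
Write $\lambda_i$ for the level of $m_i$. We prove by induction that the following hold on $Z_n$, for both orders of the indices.
\begin{enumerate}
\item[(a)] $m_j\leq\theta_n(m_i)$.
\item[(b)] $D\wedge\omega(\rho)\leq\max(m_i,\eps)$.
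\item[(c)] $\phi_i:(Z_n,m_i)\to(C_i,\kappa_i)$ is short.
\item[(d)] $\beta_i(P_i(z,\cdot))$ and $b_i(Q_i(z,\cdot))$ are at most $\lambda_i(z)+O(\eta)$.
\end{enumerate}
Properties (a) and (c) are the hypotheses needed to form the next two cylinders. By Lemma~\ref{lem:cyl}, all the kernels are flat.

On $Z_0$, properties (a) and (b) are immediate, as is (c) on $A$ and on $C_i$. On $C_j$ we have $\beta_i\psi\leq b_j+\delta+\eta$, so $\nu_i\phi_i\leq\theta_0(\nu_j)$ by \eqref{eq:kappa}. Together with \eqref{eq:slow}, this proves (c). The same estimate and the definition of linked pairs give (d).

Now assume (a)--(d) on $Z_n$, and let $i$ be active.

\emph{Proof of (a).} Each of the three inputs of $m_j^+$ is at most $\theta_{n+1}$ of the corresponding input of $m_i^+$, and conversely. These inequalities pass to the cylinders. Indeed, \eqref{eq:cyl} is built from maxima and minima, and $\theta_{n+1}$ is nondecreasing with $\theta_{n+1}(r)\geq r$ on $[0,D]$.

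\emph{Proof of (b).} Terms of \eqref{eq:rho} that are at most $D/L$ contribute at most $\eps$ to $\omega(\rho^+)$. If the first term exceeds $D/L$, both new kernels equal $D$. If the second does, they dominate $m_i$ and $m_j$, respectively, and the old (b) applies. If the third does, both dominate $\phi_i^*\kappa_i$. This proves (b).

For $t,t'\geq-2$, the same case distinction gives more. In this range $m_j^+$ always dominates $\theta_{n+1}(\phi_i^*\kappa_i)\geq\theta_{n+1}(\eps)$. It also dominates $\theta_{n+1}(m_i)$ if the second term of \eqref{eq:rho} exceeds $D/L$. Hence
\begin{equation}\label{eq:slack}
m_j^+\geq\theta_{n+1}\big(\omega(\rho^+)\big)\qquad\text{for }t,t'\geq-2.
\end{equation}

\emph{Proof of (c).} The map $\phi_i^+$ is short by Lemma~\ref{lem:cyl}(1). To treat $\phi_j^+$, put $\bar\lambda(z,t):=\lambda_i(z)$ for $t\leq4$, and $\bar\lambda(z,t):=\nu_i(\phi_i(z))$ for $t>4$. Then $\bar\lambda\leq\lambda_i^+$ everywhere, and $\theta_{n+1}(\bar\lambda)\leq\lambda_j^+$ for $t\geq-4$. We have
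\begin{equation}\label{eq:levels}
\begin{gathered}
\beta_iP_i^+\leq\bar\lambda+O(\eta),\qquad\beta_j\psi^+\leq\theta_n(\bar\lambda)+O(\eta),\\
b_j\phi_j^+\leq\theta_n(\bar\lambda)+O(\eta).
\end{gathered}
\end{equation}
The first bound follows from the old (d) and from $\beta_i\sigma_i\leq b_i+\eta$. It implies the second, since $\beta_j\leq D\wedge(\beta_i+\delta)$. The third follows from the second for $t\geq0$, and from the old (d) and (a) for $t\leq0$.

Consider a pair with $m_j^+<D$, so that $|t-t'|<1$. If $t,t'\leq-1$, then $\phi_j^+=\phi_j$ and $m_j^+\geq m_j$, and the old (c) applies. Otherwise $t,t'\geq-2$. At both points, \eqref{eq:kappa} and \eqref{eq:levels} give
$$\nu_j\phi_j^+\leq D\wedge(\theta_n(\bar\lambda)+2\eps)=\theta_{n+1}(\bar\lambda)\leq\lambda_j^+.$$
The remaining term $D\wedge\omega(\|\cdot\|)$ of $\kappa_j$ is at most $m_j^+$, by \eqref{eq:slow} and \eqref{eq:slack}. Thus $\phi_j^+$ is short.

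\emph{Proof of (d).} The bound for $P_i^+$ is contained in \eqref{eq:levels}. Both $\beta_j\psi^+$ and $b_jQ_j^+$ are at most $\lambda_j^++O(\eta)$. For $t\leq0$ this follows from the old (d), since $\lambda_j^+\geq\lambda_j$ there. For $t\geq0$ it follows from \eqref{eq:levels}. By these bounds and (c), the homotopies $Q_i^+$ and $P_j^+$ given by \eqref{eq:convert} satisfy (d) as well. This completes the induction.

\medskip\noindent\textbf{Step 4. Both maps become equivalences.}
We claim that on $Z_n$, for $n\geq1$, the map whose index was last active is an equivalence, and the other map is an equivalence below $D\wedge(n-1)\delta$. The first assertion is Lemma~\ref{lem:cyl}(1). The second is automatic for $n=1$.

Assume the claim on $Z_n$, and let $i$ be the next active index. Then $\phi_j$ is an equivalence, and $\phi_i$ is an equivalence below $D\wedge(n-1)\delta$. By \eqref{eq:shift},
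$$\phi_i:\big(Z_n,\theta_{n+1}(m_i)\big)\to\big(C_i,\theta_{n+1}(\kappa_i)\big)$$
is an equivalence below $D\wedge n\delta$. By Lemma~\ref{lem:cyl}(2), so is the inclusion $(Z_n,m_j)\to(Z_{n+1},m_j^+)$. Since $\phi_j^+$ is short and extends $\phi_j$, the two-out-of-three property proves the claim on $Z_{n+1}$.

All kernels are at most $D\leq(N-1)\delta$, so both maps on $Z_N$ are equivalences. By \eqref{eq:kappa} and (a),
$$\bP(Z_N,m_i)\sim\bP_\infty(X_i),\qquad|m_1-m_2|\leq\delta+(2N+3)\eps\leq\delta'.$$

\medskip\noindent\textbf{Step 5. Paths to the roots.}
Both levels vanish on $A\subseteq Z_0$. We join each point of $Z_N$ to $A$ without raising a prescribed one of the two levels.

For the last active index $i$, slide to the right end $C_i$ of the last cylinder. Then follow a segment to a nearest point $x\in X_i$. Choose $a\in A$ with $\phi_i(a)=x$, and return along $\{a\}\times[-5,5]$, where $\lambda_i=0$.

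For the other index $j$, slide to the nearer end. If we arrive at a point $f$ of the right end, we return along $\{f\}\times[-5,5]$, using the copy of $C_i$ in $Z_0$. By \eqref{eq:middle}, the level on this line is at most $\theta_N(\nu_i(f))$, which is its value at the right end. We are now in $Z_{N-1}$. There $j$ was the last active index,  so the previous construction applies.

Each of these paths has at most five pieces. Each piece is a vertical segment in one of two fixed cylinders, or a segment in a copy of $C_1$ or $C_2$. The reversed paths therefore form an equicontinuous family, and Lemma~\ref{lem:root} completes the proof.
\end{proof}

\section{Comparison with the $G$-homotopy type distance.}\label{sec:three}

By part (2), part (3) of the Main Theorem says that for $p=\infty$ the bound $\dht^G$ of \cite{LM} is always within a factor $3$ of the best bound. Following \cite{LS}, we prove it by using one filtration at odd levels and the other at even levels. We must also keep track of roots. We use the standard fact that a cofibration which is a homotopy equivalence is the inclusion of a strong deformation retract.

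\begin{proof}[\textbf{Proof of part (3) of the Main Theorem}]
Write $X_1=X$ and $X_2=Y$. Let $(E_i,b_i)$ be $\bP_p(X_i)$ if $p<\infty$, and $(C(X_i),b)$ if $p=\infty$. In both cases $E_i\supseteq X_i$ is compact and $G$-contractible, and $b_i$ is continuous. Take a $(G,\delta_0)$-homotopy equivalence $\Phi:E_1\rightleftarrows E_2:\Psi$ and any $\delta>\delta_0$. Let $0<\eta\leq\delta-\delta_0$ be such that $\delta/\eta$ is an integer. It suffices to construct an $O(\eta)$-model of gap at most $3\delta$.

Let $U_i$ be a finite $\eta$-net of $X_i$. Every point of $E_i$ is joined to $U_i$ by a path raising $b_i$ by at most $\eta$. Let $\Pi$ be the set of pairs $(x_1,x_2)\in U_1\times U_2$ such that $\Phi(x_1)$ is joined to $x_2$ in $\{b_2\leq2\delta\}$. Every $x_1\in U_1$ occurs in such a pair. So does every $x_2\in U_2$: join $\Psi(x_2)$ to some $x_1$ in $\{b_1\leq\delta\}$, apply $\Phi$, and use $\Phi\Psi\simeq\id$.

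Put $A:=K\times\Pi$, and map it to $E_i$ by $(k,x_1,x_2)\mapsto kx_i$. Let $\hat E_i$ be the mapping telescope of
$$A\to\{b_i\leq\eta\}\to\{b_i\leq2\eta\}\to\cdots.$$
Its height function $s$ takes the values $0,\eta,2\eta,\dots$ on these spaces. Cut $\hat E_1$ at height $(N-1)\delta$ and $\hat E_2$ at height $N\delta$, where $N$ is even and both heights exceed $\max_i\max b_i+\eta$. The projection and the map $z\mapsto(z,b_i(z)+\eta)$ form a $(G,O(\eta))$-homotopy equivalence between $(\hat E_i,s)$ and $(E_i,b_i)$.

Let $F_0:=A$. For $1\leq n\leq N$, let $F_n:=\{s\leq n\delta\}\subseteq\hat E_i$, where $i\equiv n\pmod2$. The space $F_n$ deformation retracts onto $\{b_i\leq n\delta\}$, so $\Phi$ and $\Psi$ give maps $u_n:F_n\to F_{n+1}$. Let $u_0$ be the inclusion. Each $u_nu_{n-1}$ is homotopic to the cofibration $F_{n-1}\subseteq F_{n+1}$. For $n=1$, this follows from the definition of $\Pi$.

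We construct cofibrations $Z_0\subseteq\dots\subseteq Z_N$ and $F_n\subseteq Z_n$, with deformation retractions $r_n:Z_n\to F_n$ such that $r_n|_{F_{n-1}}\simeq u_{n-1}$. Start with $Z_0:=F_0$ and $Z_1:=F_1$. Given $Z_n$, use the homotopy extension property to deform $u_nr_n$ into a map that is the inclusion on $F_{n-1}$. Together with the identity of $F_{n+1}$, this gives a map
$$Z_n\cup_{F_{n-1}}F_{n+1}\longrightarrow F_{n+1}.$$
Let $Z_{n+1}$ be its mapping cylinder, with $Z_n$ and $F_{n+1}$ placed at the source end. The cylinder projection is a homotopy equivalence and restricts to the identity on $F_{n+1}$, so it serves as $r_{n+1}$.

Put $W:=Z_N=:Z_{N+1}$. This is a compact metrizable $K$-space containing $\hat E_1$ and $\hat E_2$, which meet in $A$. Let $\beta_i:=s$ on $\hat E_i$. At any other point $w$, let $\beta_i(w):=n\delta$, where $n$ is the least integer with $w\in Z_n$ and $n\equiv i\pmod2$.

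Both functions vanish on $A$, and they differ by $\delta$ outside $\hat E_1\cup\hat E_2$. Any other point first appears in some $F_n$ with $n\geq1$. There one function lies in $[(n-2)\delta,n\delta]$ and the other equals $(n+1)\delta$. So the gap is at most $3\delta$.

For $2\leq n\leq N$, the cofibration $Z_{n-2}\cup F_n\subseteq Z_n$ is a homotopy equivalence, since both spaces deformation retract onto $F_n$. Let $i\equiv n\pmod2$. The resulting strong deformation retraction extends by the identity over $\hat E_i$. It moves only points with $\beta_i=n\delta$, which is the maximum of $\beta_i$ on $Z_n$. Hence it does not raise $\beta_i$.

Perform these retractions in decreasing order of $n$. For $i=1$, first retract $Z_N$ onto $Z_{N-1}$, which is possible because both are $G$-contractible. We obtain a strong deformation retraction of $W$ onto $\hat E_i$ that does not raise $\beta_i$. This gives (M1) with error $O(\eta)$. Since $\Pi$ projects onto each $U_i$, it also gives (M2), with roots $\{1\}\times\Pi$.
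\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:triangle}.}\label{app}

\begin{proof}
Symmetry is immediate. Let $(W,\beta_1,\beta_2)$ and $(W',\beta_2',\beta_3')$ be $\eta$-models for $\bA_1,\bA_2$ and for $\bA_2,\bA_3$, with gaps $\delta$ and $\delta'$. There is a $(G,2\eta)$-homotopy equivalence $(W,\beta_2)\to(W',\beta_2')$. Let $V$ be its mapping cylinder, and let $\gamma$ be the level of Lemma~\ref{lem:fox}. By that lemma and (M2), each root of either model is joined to a root of the other at $\gamma$-level $O(\eta)$. Choose one such path for each root, and write $a_l\in W$ and $a_l'\in W'$ for the ends of the $l$th path.

For each $l$, take a triangle $\Delta_l$ with vertices $a_l,a_l',v_l$. Attach $K\times\Delta_l$ to $V$ along $K\times[a_l,a_l']$, by the translates of the $l$th path. Call the result $\hat V$, and put
$$\hat W:=W\cup\bigcup_lK\times[a_l,v_l],\qquad\hat W':=W'\cup\bigcup_lK\times[a_l',v_l].$$
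Extend $\gamma,\beta_1,\beta_3'$ by zero to $\hat V,\hat W,\hat W'$, respectively. Collapse each triangle from a free edge, and then apply Lemma~\ref{lem:fox}. This gives strong deformation retractions of $\hat V$ onto $\hat W$ and onto $\hat W'$ that raise $\gamma$ by $O(\eta)$.

Let $\alpha_1$ be $\beta_1$ on $\hat W$ and $\gamma+\delta$ elsewhere. Let $\alpha_3$ be $\beta_3'$ on $\hat W'$ and $\gamma+\delta'$ elsewhere. Comparing both with $\gamma$ gives $|\alpha_1-\alpha_3|\leq\delta+\delta'$.

We have $\alpha_1\leq\gamma+\delta$, with equality at every point moved by the retraction onto $\hat W$. So that retraction raises $\alpha_1$ by $O(\eta)$. The added edges then retract into $W$ at cost at most $\eta$. This proves (M1) for $\alpha_1$, with error $O(\eta)$. Following the retractions, then a path to some $a_l$, and then the edge to $(1,v_l)$ proves (M2), with the points $(1,v_l)$ as roots. The same argument applies to $\alpha_3$. Thus $(\hat V,\alpha_1,\alpha_3)$ is an $O(\eta)$-model for $\bA_1,\bA_3$ of gap at most $\delta+\delta'$.
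\end{proof}

\end{document}
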